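\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{mathptmx}

\DeclareMathOperator{\KP}{\mathrm{K}\mskip 1.2mu}
\DeclareMathOperator{\Km}{\mathrm{Km}\mskip 1.2mu}
\DeclareMathOperator{\Play}{Play}
\newcommand{\cnd}{\mskip 1mu|\mskip 1mu}
\let\le=\leqslant
\let\ge=\geqslant
\let\eps=\varepsilon
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Prediction of Selected Bits Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hutter's question of how well Solomonoff's predictor learns a sequence in which some bits follow a computable pattern and the other bits are arbitrary. Bauwens and Kuznetsov~\cite{bk} bounded the sum of the squared errors on the selected bits by an exponential function of the complexity $k$ of the pattern, and left open whether a polynomial bound exists. We show that this sum is $O(k)$, which is optimal. We also show that the sum of the first $N$ errors is $O(k\log(2+N/k))$, and that this is tight for $k$ between $c\log\log N$ and~$N$. There is no such bound for partial computable patterns, nor for the predictor based on monotone complexity. For some universal semimeasures, convergence also fails on selected bits that are random.
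\end{abstract}

\section{Introduction}

A predictor reads a binary sequence from left to right, and before each bit it announces probabilities for the two possible values. Solomonoff proposed to derive these probabilities from the a priori probability~$M$. His predictor learns every computable sequence: if the sequence has a self-delimiting program of $k$ bits, then the probabilities given to wrong bits have sum $O(k)$, see~\cite{solomonoff,hutter-book}.

Often only a part of the data obeys a simple rule. Think of a list of pictures, each followed by a word that classifies it. The words may be computed from the pictures by a short program, while the list of pictures has no program at all. Hutter~\cite{hutter-book,hutter-open} asked whether the predictor still learns the part that does obey the rule. This is known as the problem of \emph{prediction of selected bits}.

Lattimore, Hutter and Gavane~\cite{lhg} showed that the errors $e_1,e_2,\dots$ on the selected bits tend to zero. They asked for a bound in terms of the complexity of the rule, and whether convergence extends to partial computable rules and to stochastic ones. Quantitative bounds were recently found by Bauwens and Kuznetsov~\cite{bk}. For a rule decided by a $k$-bit program and for each fixed $\gamma>1$, they proved
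\[
\sum_n e_n^\gamma\le O\bigl(k^{2\gamma}2^{\gamma k}\bigr),
\]
and they bounded the sum of the errors in the first $N$ positions by $O(k^22^k\log^2N\log^2\log N)$. They left open whether the dependence on $k$ can be made polynomial. For classifiers with binary output and a fixed computable time bound they obtained $O(k^{1+\gamma}\log^{2\gamma}k)$, and they left open the case of arbitrary outputs.

We show that the answer is $O(k)$ in all these cases with $\gamma>1$, and we find the order of the sum for $\gamma=1$. Thus, measured by squared errors, learning a rule among arbitrary data costs only a constant factor more than learning it in isolation.

One of our methods comes from Bauwens' paper on information distance~\cite{bauwens}, where two players, Alice and Bob, respectively make and serve requests for space. In the strategy given there for Bob, each request that a first substrategy fails to serve is \emph{blamed} on a vertex, no vertex can collect much blame, and therefore a second substrategy can serve the remainder cheaply. The proof of our upper bounds resembles this strategy: we use an infinite sequence of substrategies, and a blame argument shows that each one is four times cheaper than the previous one. In the strategy given there for Alice, small allocations make whole intervals \emph{dirty}, and requests of growing size prevent Bob from ever using these intervals again. We use this idea to show that our bound fails when the a priori probability is replaced by monotone complexity.

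Section~\ref{sec:def} contains the definitions and explains why the classical proof does not apply. In Section~\ref{sec:linear} we state the bounds. In Section~\ref{sec:other} we answer the questions about partial and stochastic rules, the second one only for a specially constructed~$M$. Section~\ref{sec:monotone} presents the counterexample for monotone complexity. The games are analysed in the appendices.

\section{Selected bits: definitions}\label{sec:def}

\subsection{The predictor}

Logarithms are binary, $\Lambda$ is the empty string, and $\KP$ is prefix complexity. For a computable or lower semicomputable function $f$, we write $\KP(f)$ for the least complexity of a program that computes it or approximates it from below.

A \emph{semimeasure} is a non-negative function $B$ on binary strings with $B(\Lambda)\le1$ and $B(x)\ge B(x0)+B(x1)$. A lower semicomputable semimeasure is \emph{universal} if it dominates every other one up to a constant factor. We fix a universal semimeasure~$M$; constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on it. It is positive everywhere, and every lower semicomputable semimeasure $B$ satisfies
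\begin{equation}\label{eq:dom}
M(x)\ge 2^{-\KP(B)-O(1)}B(x)\qquad\text{for all }x,
\end{equation}
see~\cite{lv,suv}. After reading $x$, the predictor gives the bit $b$ the probability
\[
M(b\cnd x)=\frac{M(xb)}{M(x0)+M(x1)}.
\]
For a string $y=y_1\dots y_m$ we let $M(y\cnd x)=\prod_i M(y_i\cnd xy_1\dots y_{i-1})$.

\subsection{Patterns}

A \emph{pattern} is a total computable function $f$ from strings to strings. The value $f(x)=\Lambda$ means that the next bit is free. Any other value is a \emph{label} that must come next. Formally, we define \emph{nodes} by induction, starting from the node~$\Lambda$. If $x$ is a node and $f(x)=\Lambda$, then $x0$ and $x1$ are nodes. Otherwise the node $x$ is called \emph{selected}, and $x^+=xf(x)$ is a node.

An infinite sequence \emph{follows} $f$ if infinitely many of its prefixes are nodes. If $x$ is the $n$th selected node on this sequence, then the $n$th \emph{error} is
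\[
e_n=1-M(f(x)\cnd x).
\]
Sums over $n$ range over the selected nodes that exist.

The setting of~\cite{lhg,bk} is the case where all labels have one bit. Longer labels cover online classification with arbitrary outputs. There the sequence has the form $\langle z_1\rangle\langle h(z_1)\rangle\langle z_2\rangle\langle h(z_2)\rangle\dots$, where $\langle\cdot\rangle$ is a standard prefix-free code, the classifier $h$ is total computable, and the inputs $z_n$ are arbitrary. Such a sequence follows a pattern of complexity at most $\KP(h)+O(1)$.

\subsection{Warning}

It is tempting to argue as follows. Build a semimeasure that has the same conditional probabilities as $M$ on free bits and is certain about the labels. Relative to $M$, it gains a factor $1/(1-e_n)$ at the $n$th label. By~\eqref{eq:dom} the total gain is at most $2^{\KP(f)+O(1)}$, so $\sum_ne_n=O(\KP(f))$.

The flaw is that conditional probabilities are ratios, so the new semimeasure need not be lower semicomputable. The conclusion is false as well: the sum of the errors is unbounded already for one fixed pattern~\cite{ak,bk}. An error that is visible in some approximation of $M$ may disappear in a later one, and mass that was spent to exploit it cannot be taken back.

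\subsection{Historical digression}

The convergence proof in~\cite{lhg} relies on an unpublished result: along every infinite sequence, the ratio $2^{-\KP(x)}/M(x)$ tends to zero. Andreev and Kumok~\cite{ak} showed by a game argument that the sum of these ratios can be infinite. Bauwens and Kuznetsov~\cite{bk} studied the same game from Bob's side. In their strategy Bob sends mass along a path with many errors and charges the cost to the weights that cause these errors. One step of our proof is a charging argument of this kind. Their exponential factor appears because the predictor contains Bob's strategy only with weight about $2^{-k}$. We make up for this weight by showing that Bob's cost decreases exponentially with the amount of error that he tolerates.

\section{Linear bounds}\label{sec:linear}

\begin{theorem}\label{th:linear}
If a sequence follows a pattern $f$, then
\[
\sum_n\frac{e_n}{\log^2(2/e_n)}\le 10\KP(f)+O(1).
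\]
In particular, $\sum_ne_n^\gamma=O(\KP(f))$ for each fixed $\gamma>1$, and only $O(\KP(f))$ labels get probability $1/2$ or less.
\end{theorem}

\begin{remark}\label{rem:trivial}
The bound is optimal up to a constant factor. Construct a string of length $P$ by always appending a bit of probability at most $1/2$. The pattern that prescribes this string bit by bit has complexity at most $P+O(\log P)$, and it causes $P$ errors of size at least~$1/2$.
\end{remark}

For $\gamma=1$ the number of labels matters. One might expect a bound of the form $O(k+\log N)$, with one term for learning the pattern and one for the effect described in the warning. In fact the two effects multiply.

\begin{theorem}\label{th:sum}
If a sequence follows a pattern of complexity at most $k$, then for all $N$,
\[
e_1+\dots+e_N\le O\bigl(k\log(2+N/k)\bigr).
\]
Conversely, there is a constant $c$ such that, whenever $N\ge4$ and $c\log\log N\le k\le N$, this sum is $\Omega(k\log(2+N/k))$ for some pattern of complexity at most $k$ with one-bit labels and some sequence that follows it.
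\end{theorem}

The upper bounds of both theorems are proven in Appendix~\ref{app:upper}, and the lower bound in Appendix~\ref{app:lower}.

\section{Partial and stochastic patterns}\label{sec:other}

Suppose first that the rule may be undefined on some strings. Then a branch can be declared wrong after $M$ has put mass on it, and convergence fails in the strongest way.

\begin{proposition}\label{prop:partial}
For every universal semimeasure $M$ there are a partial computable function $f$ with bit values and a sequence $\omega$ such that $f(y)$ is the next bit of $\omega$ for all prefixes $y$ on which $f$ is defined, and $M(f(y)\cnd y)$ gets arbitrarily close to $0$ on these prefixes.
\end{proposition}

\begin{proof}
By~\eqref{eq:dom} there is a rational $c>0$ such that $M(x0^j)\ge c4^{-|x|}$ for all $x$ and~$j$. We run a process for each string $x$ that is empty or ends with~$1$. Let $\eps=1/(|x|+1)$ and $t_i=(1+\eps)^ic4^{-|x|}$, and let $J$ be least with $t_J>1$.

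The process has stages $i=0,1,\dots$, and at the start of stage $i$ we know that $M(x0^{J-i})\ge t_i$. We take $y=x0^{J-i-1}$, define $f(y)=1$, and wait until we discover that $M(y1)>\eps t_i$. Then $M(y)\ge t_{i+1}$, and the next stage starts. Since $t_J>1$, some stage $i<J$ lasts forever. For its string $y$ we have $M(y1)\le\eps M(y0)$, and hence $M(1\cnd y)\le\eps$.

Different processes define $f$ on different strings. To obtain $\omega$, start with $x=\Lambda$, replace $x$ by the string $y1$ of its last stage, and repeat. The strings of the earlier stages extend $y0$, so they are not prefixes of~$\omega$.
\end{proof}

Now suppose that the selected bits are fair coin tosses. For $z$ and $y$ of the same length, let $z\oplus y=z_1y_1z_2y_2\dots$ One would like the predictions for the bits $y_t$ to converge to~$1/2$. As in the work of Hutter and Muchnik~\cite{hm} on random sequences, we refute this by adding a suitable term to a universal semimeasure.

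\begin{proposition}\label{prop:noise}
There are a universal semimeasure $M'$ and an infinite sequence $z$ such that, for uniformly random $y$, with probability at least $0.99$ we have $M'(1\cnd z_1y_1\dots y_{t-1}z_t)\ge5/8$ for infinitely many~$t$.
\end{proposition}

\begin{proof}
The function $\bar M(u)=\sum_{|y|=|u|}M(u\oplus y)$ is a lower semicomputable semimeasure, and $\bar M(u)=\Omega(2^{-|u|})$. For strings that start with $0$ we define numbers $m(u)$ by
\[
m(0)=1,\qquad m(u0)=\tfrac12(1+2^{-j})m(u),\qquad m(u1)=\tfrac12(1-2^{-j})m(u),
\]
where $j$ is the number of zeros in~$u$. Since $\prod_{j\ge1}(1+2^{-j})<2.5$, we have $m(u)\le5\cdot2^{-|u|}$.

We enumerate a set of \emph{open} strings. The string $0$ is open. If $u$ is open, then so is $u0$, and $u1$ is open if $\bar M(u0)>m(u0)$. Let $z$ start with $0$ and continue each prefix $u$ by $1$ if $u1$ is open, and by $0$ otherwise. By induction, $\bar M(u)\le m(u)$ for all nonempty prefixes of~$z$. So $z$ has infinitely many zeros, because otherwise $2^{|u|}m(u)$ would tend to~$0$.

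For an open $u$ of length $t$, let $A(u\oplus y)=4^{-t}$ if $y$ ends with $1$ or $u1$ is open, and $A(u\oplus y)=4^{-t}/2$ otherwise. On other nonempty strings of even length $A$ is zero. Let $A(\Lambda)=1$, and $A(x)=A(x0)+A(x1)$ for $x$ of odd length. Each open child of $u$ contributes at most $4^{-t}/2$ below $u\oplus y$, so $A$ is a lower semicomputable semimeasure. Hence $M'=(10^4A+M)/(10^4+1)$ is universal.

Take any $t$ with $z_{t+1}=0$, and let $x=z_1y_1\dots y_{t-1}z_t$. Then $A(x1)=4^{-t}$ and $A(x0)=4^{-t}/2$. The expectation of $M(x0)+M(x1)$ is $2^{1-t}\bar M(z_1\dots z_t)\le10\cdot4^{-t}$. So with probability at least $0.99$ this quantity is at most $10^3\cdot4^{-t}$, and then $M'(1\cnd x)\ge10^4/(1.5\cdot10^4+10^3)=5/8$. If infinitely many events each have probability at least $0.99$, then with at least this probability infinitely many of them occur.
\end{proof}

Thus the theorem of~\cite{lhg} has no stochastic version that holds for all universal semimeasures. We do not know whether it has one for some of them.

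\section{A counterexample for monotone complexity}\label{sec:monotone}

A \emph{monotone machine} is an enumerable set of pairs $(p,x)$ of strings such that comparable programs $p$ have comparable outputs~$x$. The \emph{monotone complexity} $\Km(x)$ is the least length of a program that has an output extending $x$, for a machine that makes this function minimal up to $O(1)$; see~\cite{suv}. Replacing $M(x)$ by $2^{-\Km(x)}$ gives a predictor that trusts the shortest explanation instead of mixing all explanations. Hutter~\cite{hutter-km} showed that it also learns computable sequences.

The proof of Theorem~\ref{th:linear} adds up many small amounts of mass. A program, however, corresponds to a single interval in the Cantor space. This difference turns out to be decisive, even for the pattern ``every second bit is zero''. For a sequence $\omega$ that follows this pattern, let
\[
\tilde e_n=\frac{2^{-\Km(x1)}}{2^{-\Km(x0)}+2^{-\Km(x1)}},\qquad\text{where }x=\omega_1\dots\omega_{2n-1}.
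\]

\begin{theorem}\label{th:monotone}
For every $J$ there is a sequence with zeros in all even positions for which at least $J$ of the errors $\tilde e_n$ are $\Omega(2^{-\KP(J)})$. Hence, for every $\gamma>0$, the sums $\sum_n\tilde e_n^{\,\gamma}$ for such sequences have no common upper bound.
\end{theorem}

For the last claim, take $J=2^i$, so that $2^{-\KP(J)}=\Omega(i^{-2})$. The proof is in Appendix~\ref{app:monotone}. The sequence in the theorem depends on $J$, and we do not know whether $\tilde e_n$ tends to zero on each single sequence.

\appendix

\section{Proof of the upper bounds}\label{app:upper}

\subsection{A common generalization}

Let $p(n,i)$, for $n,i\ge1$, be computable non-negative rationals that are non-increasing in $i$ and satisfy $\sum_ip(n,i)\le1$. Define \emph{loss functions} $g_n$ on $[0,1]$ by $g_n(0)=0$ and
\[
g_n(e)=2^{1-i}p(n,i)\qquad\text{for }2^{-i}<e\le2^{1-i}.
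\]
They are non-decreasing, lower semicontinuous and bounded by~$1$. For $W>0$, the ratio $W/(W+s)$ lies in the $i$th of these ranges for a set of values $s\ge0$ of length $2^{i-1}W$. Therefore
\begin{equation}\label{eq:integral}
\int_0^\infty g_n\Bigl(\frac W{W+s}\Bigr)\,ds\le W.
\end{equation}

\begin{lemma}\label{lem:loss}
If a sequence follows $f$, then $\sum_ng_n(e_n)\le5\KP(f,p)+O(1)$.
\end{lemma}

To get Theorem~\ref{th:linear}, take $p(n,i)=1/(i(i+1))$. In the $i$th range we have $i\le\log(2/e)$, and so $g_n(e)\ge e/(2\log^2(2/e))$.

To get the upper bound of Theorem~\ref{th:sum}, let $I_n=\lceil2\log(2+n/k)\rceil$, and take $p(n,i)=1/I_n$ for $i\le I_n$ and $p(n,i)=0$ otherwise. Then $\KP(f,p)=O(k)$. If $e_n>2^{-I_n}$, then $e_n\le I_ng_n(e_n)$. Hence
\[
\sum_{n\le N}e_n\le I_N\sum_ng_n(e_n)+\sum_{n\ge1}(2+n/k)^{-2}\le O(kI_N)+k/2.
\]
It remains to prove the lemma.

\subsection{It is enough to win a game}

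Fix $f$ and~$p$. An \emph{exit} of a selected node $u$ is a string $uy'$, where $y'$ is a nonempty prefix of $f(u)$ with its last bit inverted. An exit is not a prefix of any node, but its parent is. So the exits of all selected nodes form a prefix-free set, and each exit belongs to one node.

Let $A$ be a semimeasure and $u$ a selected node. Write $W(u)$ for the sum of $A$ over the exits of $u$, and put
\[
\hat e(u)=\frac{W(u)}{W(u)+A(u^+)},
\]
with $\hat e(u)=0$ if $W(u)=0$. The \emph{loss} of $u$ is $g_n(\hat e(u))$, where $n$ is the number of selected nodes that are prefixes of $u$, including $u$ itself. The \emph{score} of a string $z$ is the sum of the losses of all selected nodes $u$ for which $u^+$ is a prefix of~$z$. It does not decrease when $z$ is extended.

For $A=M$, the number $\hat e(u)$ bounds the error at~$u$. Indeed, let the label have $m$ bits, let $w_i$ be the mass of the exit at its $i$th bit, and let $s_i=M(u^+)+w_{i+1}+\dots+w_m$. The string that consists of $u$ and the first $i$ bits of the label has mass at least $s_i$. So the $i$th bit gets probability at least $s_i/(s_i+w_i)=s_i/s_{i-1}$. The product of these bounds is $s_m/s_0=1-\hat e(u)$.

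In the game, Alice plays a non-decreasing sequence $A_1,A_2,\dots$ of semimeasures with rational values and finite support. After each of her moves, Bob may increase his own semimeasure~$B$. He wins if the limits $A$ and $B$ satisfy
\begin{equation}\label{eq:win}
B(z)\ge2^jA(z)\qquad\text{whenever $j\ge1$ and the score of $z$ for $A$ exceeds $5j$.}
\end{equation}

Suppose that Bob has a winning strategy that is computable from $f$ and $p$, and let Alice approximate~$M$. Then $\KP(B)\le\KP(f,p)+O(1)$. If $\sum_ng_n(e_n)>5j$ for some $j\ge1$, then some prefix $z$ of the sequence has score above~$5j$. By \eqref{eq:dom} and~\eqref{eq:win},
\[
M(z)\ge2^{j-\KP(f,p)-O(1)}M(z).
\]
So $j\le\KP(f,p)+O(1)$, and the lemma follows.

\subsection{The substrategies}

It helps to look first at the case where Alice moves only once. The mass that continues past a selected node $u$ is then reduced by a factor at least $1/(1-\hat e(u))$. So the strings of large score have exponentially small total mass, and Bob can afford to multiply it. In the real game, scores go up and down. We show that even the strings that \emph{at some time} had a large score have exponentially small mass, if we count the mass they had at that time.

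For each $j\ge0$, the $j$th substrategy maintains a function~$F_j$. After Alice's move $t$, it receives the \emph{request}
\[
F_j(z)\ge A_t(z)
\]
for every $z$ with $A_t(z)>0$ whose score for $A_t$ is at least~$5j$. There are finitely many such requests, and they are served one at a time. If $c(z)$ is the largest value requested so far for $z$ (zero if there is none), then $F_j$ is the finitely supported function given by
\[
F_j(z)=\max\bigl(c(z),\,F_j(z0)+F_j(z1)\bigr).
\]
We need two properties of this rule.
\begin{enumerate}[label=(\roman*)]
\item During move $t$ we have $F_j\le A_t$. Indeed, $A_t$ is a semimeasure that meets all requests made so far.
\item If serving a request for $z$ increases $F_j(\Lambda)$ by $\delta$, then it increases $F_j$ by at least $\delta$ on every prefix of~$z$. Indeed, the increase at a string is at most the increase at its child in the direction of~$z$.
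\end{enumerate}
Bob plays $B=\sum_{j\ge1}2^jF_j$. If the score of $z$ for $A$ exceeds $5j$, then by lower semicontinuity the same holds for $A_t$ for all large~$t$. So $F_j(z)\ge A(z)$ in the limit, and \eqref{eq:win} holds. We still have to check that $B(\Lambda)\le1$. Since $F_0(\Lambda)\le1$, this follows from the next lemma.

\subsection{Counting the blame}

\begin{lemma}
After each move, $F_{j+1}(\Lambda)\le F_j(\Lambda)/4$.
\end{lemma}

\begin{proof}
Suppose that during move $t$ a request for $z$ increases $F_{j+1}(\Lambda)$ by $\delta>0$. Consider the selected nodes $u$ such that $u^+$ is a prefix of $z$ and the score of $u$ for $A_t$ is at least~$5j$. To each of them we assign an amount of \emph{blame} equal to $\delta$ times its loss for~$A_t$.

The score of $z$ is at least $5j+5$, and each loss is at most~$1$. So such nodes exist, the first of them has score less than $5j+1$, and their losses add up to at least~$4$. The total blame assigned up to the end of a given move is therefore at least $4F_{j+1}(\Lambda)$.

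Now fix a node $u$ that has been blamed, and let $g_n$ be its loss function. Let $W^*(u)$ be the value of $W(u)$ at the last move in which $u$ was blamed so far. Consider one occasion on which $u$ was blamed, and let $s$ be the value of $F_{j+1}(u^+)$ just after it. By~(i), we had $A_t(u^+)\ge s$. So the blame was at most
\[
\delta\cdot g_n\Bigl(\frac{W^*(u)}{W^*(u)+s}\Bigr).
\]
By~(ii), the intervals $(s-\delta,s]$ for different occasions are disjoint subsets of $(0,\infty)$. The integrand in~\eqref{eq:integral} is non-increasing. Hence $u$ has collected blame at most $W^*(u)$.

Finally, at the last move in which $u$ was blamed, its score was at least $5j$, and so were the scores of its exits. Substrategy $j$ has therefore already given these exits a total mass of at least $W^*(u)$. All exits form a prefix-free set, so
\[
4F_{j+1}(\Lambda)\le\sum_uW^*(u)\le F_j(\Lambda).\qedhere
\]
\end{proof}

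\section{Proof of the lower bound in Theorem~\ref{th:sum}}\label{app:lower}

Let $P=\lfloor k/2\rfloor$. If $N/k<16$, the claim follows from Remark~\ref{rem:trivial}. Otherwise let $q\ge4$ be the largest power of two with $q^2\le N/k$. We construct $P$ blocks of bits. Each block adds one bit to the description of the pattern, and a constant fraction of the blocks contribute $\Omega(\log q)$ to the sum of the errors.

\subsection{It is enough to win a game}

Let $\varphi_j=(1-\frac1{2q})^{-j}$, and let $h\ge0$ be least with $\varphi_h\ge\frac16\log q$. Since $\varphi_j\ge1+\frac j{2q}$, we have $h+1\le q^2$. For $j<h$,
\begin{equation}\label{eq:harmonic}
2\varphi_j\le\tfrac13\log q\le\ln(q/2)\le\sum_{i=1}^q\frac1{i+1}.
\end{equation}
A \emph{block} is a string made of $h+1$ groups of $2+\log q$ bits. It is \emph{legal} if the second bit of every group is~$0$.

Bob increases a non-negative function $B$ on the prefixes of blocks, keeping $B(x)\ge B(x0)+B(x1)$. Alice makes \emph{bids} $(v,\beta)$, where $v$ is a block and $\beta>0$ is rational, with at most one bid per block. Bids on legal blocks are \emph{main} bids, and their values $\beta$ must have sum at most~$1$. The others are \emph{side} bids, and their values must have sum at most~$1/4$. A bid \emph{stands} if $B(v)\le\beta$ in the limit. Alice wins if in the limit one of the following holds:
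\begin{itemize}
\item $B(\Lambda)>1$;
\item some side bid stands;
\item some main bid $(v,\beta)$ stands, and the errors of $B$ at the second bits of the groups of $v$ have sum at least $\varphi_h/4$.
\end{itemize}
Errors of $B$ are defined in the same way as for $M$, with $0/0=0$.

Assume that Alice has a winning strategy, computable from~$q$. We play it repeatedly, passing from one block to the next with a pair of thresholds, in a way similar to~\cite{asym}. Certain strings $u$ that consist of at most $P$ blocks receive numbers $a(u)$ and $m(u)$, starting with $a(\Lambda)=m(\Lambda)=1$. If such a string has fewer than $P$ blocks, Alice plays against approximations of $B(v)=M(uv)/m(u)$. For each bid $(v,\beta)$ we put $m(uv)=\beta m(u)$, and
\[
a(uv)=2\beta a(u)\quad\text{for a side bid},\qquad a(uv)=\tfrac12\beta a(u)\quad\text{for a main bid}.
\]
Then $\sum_va(uv)\le a(u)$. So the numbers $a(u)$ on strings of $P$ blocks generate a lower semicomputable semimeasure of complexity at most $\KP(P,q)+O(1)$.

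Starting from $\Lambda$, append $P$ times the block of a bid by which Alice wins. This is possible because $M(u)\le m(u)$ remains true at every step. A side bid halves the ratio $m(u)/a(u)$, and a main bid doubles it. By~\eqref{eq:dom}, the final ratio is at least $2^{-\KP(P,q)-O(1)}$. Hence the number of side bids used exceeds the number of main bids used by at most
\[
\KP(P,q)+O(1)\le O(\log k+\log\log N).
\]
If the constant $c$ in the theorem is large, this is at most $P/3$. So at least $P/3$ of the blocks come from main bids.

Take the pattern that prescribes $0$ for the second bit of each group in these blocks and leaves all other bits free. Its complexity is at most $P+\KP(P,q)+O(1)\le k$. Any continuation of our string follows it. There are at most $P(h+1)\le N$ labels, and their errors have sum at least $(P/3)(\varphi_h/4)=\Omega(k\log(2+N/k))$.

\subsection{How to win the game}

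The strategy adapts the recursion of Andreev and Kumok~\cite{ak}. Alice tries many small branches behind one side bid. While Bob has spent little on them, this side bid causes a large error. If he spends much in advance, that mass is unavailable on a fresh branch, and she moves there.

We define a procedure $\Play(x,j,\beta,s)$ for $0\le j\le h$ and rational $\beta,s>0$, where $x$ consists of the first $h-j$ groups of a legal block. It bids only on extensions of $x$ and has two properties.
\begin{enumerate}[label=(\alph*)]
\item Its main bids have sum at most $\beta$, and its side bids have sum at most $s\beta/\varphi_j$.
\item Suppose that it is never interrupted, that $B(x)\le\beta$ in the limit, and that none of its side bids stands. Then one of its main bids stands, and the errors in the last $j+1$ groups of that block have sum at least~$s$.
\end{enumerate}
Alice wins by running $\Play(\Lambda,h,1,\varphi_h/4)$. Below, a bid on a string means a bid on the block obtained by padding it with zeros.

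For $j=0$, she makes a main bid $\beta$ on $x00$ and a side bid $s\beta$ on $x01$. If the side bid does not stand, then $B(x01)>s\beta$. With $B(x)\le\beta$, the error after $x0$ is at least~$s$. So (a) and (b) hold.

Now we define the procedure for $j+1$. Write $\varphi=\varphi_j$ and $\delta=\beta/q$. Let $x_1,\dots,x_q$ be the extensions of $x00$ by $\log q$ bits. Alice makes a side bid $w=s\delta/(2\varphi)$ on $x01$. Then she goes through stages $i=1,\dots,q$. In stage $i$ she runs
\[
\Play(x_i,j,\delta,s_i),\qquad\text{where }s_i=s-\frac s{2\varphi(i+1)},
\]
and interrupts it as soon as one of the following happens.
\begin{itemize}
\item $B(x0)>(i+1)\delta$. Then she abandons all stages. If $i+1<q$, she \emph{switches}, that is, she runs $\Play(x10^{1+\log q},j,\beta-(i+1)\delta,s)$ from then on.
\item The first case does not apply, and $B(x_i)>\delta$. Then she goes to the next stage, if there is one.
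\end{itemize}

We check~(a). The bound for main bids is immediate. If she switches in stage $i$, the side bids have sum at most
\[
\frac{s\delta}\varphi\Bigl(\frac12+i+(q-i-1)\Bigr)=\frac{s\delta}\varphi\Bigl(q-\frac12\Bigr)=\frac{s\beta}{\varphi_{j+1}}.
\]
If she never switches, their sum is at most
\[
\frac{s\delta}\varphi\Bigl(\frac12+q-\frac1{2\varphi}\sum_{i=1}^q\frac1{i+1}\Bigr),
\]
and by~\eqref{eq:harmonic} this obeys the same bound.

We check~(b). If the stages are abandoned in stage $i$, then $B(x)\le\beta$ implies $i+1<q$ and $B(x1)\le\beta-(i+1)\delta$. So she switches, and (b) for the new call applies. Otherwise some stage $i$ lasts forever, since finishing all $q$ stages would give $B(x)>\beta$. Then $B(x_i)\le\delta$, so the call at $x_i$ provides a standing main bid whose errors below $x_i$ have sum at least~$s_i$. Also $B(x0)\le(i+1)\delta$ and $B(x01)>w$, so the error after $x0$ is at least $w/((i+1)\delta)=s-s_i$. The total is at least~$s$.

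\section{Proof of Theorem~\ref{th:monotone}}\label{app:monotone}

\subsection{It is enough to win a game}

This game is played on the tree whose vertices are the finite sequences of natural numbers. An \emph{interval} is the set of all infinite extensions of a binary string $p$, and its \emph{size} is $2^{-|p|}$. Two intervals are either nested or disjoint.

Alice puts positive weights on vertices other than the root, once per vertex, with total weight at most~$1$. Bob assigns intervals to vertices, finitely many per move. Intervals assigned to incomparable vertices must be disjoint. A vertex of weight $w$ is \emph{beaten} once it has an interval of size at least $32w$. Alice wins if there are $J$ weighted vertices on one branch that are never beaten.

Assume that she has a winning strategy, computable from~$J$. For $u=(n_1,\dots,n_j)$, let $c(u)$ be the string of even length whose even bits are zeros and whose odd bits form $1^{n_1}0\dots1^{n_j}0$. This code preserves both the prefix relation and incomparability. Let Bob enumerate the optimal monotone machine, and assign the interval of $p$ to $u$ whenever $p$ has an output that extends $c(u)$. These moves obey the rules.

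Let $u$ be a vertex of weight $w$ that is never beaten, and write $c(u)=x0$. Then $2^{-\Km(x0)}<32w$. Alice's weights are enumerable from $J$ and have sum at most~$1$. By the coding theorem and the inequality $\Km\le\KP+O(1)$ (see~\cite{suv}),
\[
\Km(x1)\le\log(1/w)+\KP(J)+O(1).
\]
So the error after $x$ is $\Omega(2^{-\KP(J)})$. The code of the deepest of the $J$ vertices, followed by zeros, is the required sequence.

\subsection{How to win the game}

We say that a vertex \emph{touches} an interval if this interval meets one that is assigned to the vertex or to a descendant. A touched interval is dirty in the sense of~\cite{bauwens}: neither it nor any larger interval containing it can be assigned to an incomparable vertex. An interval is \emph{reserved} for $u$ if $u$ touches it and no vertex incomparable with $u$ does. Reserved intervals go back to G\'acs~\cite{gacs}; see also~\cite{day,suv}.

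Bob would like to pack the intervals of the descendants of $u$ into one large interval, and so beat $u$ for free. Alice therefore stays away from $u$ while such an interval is reserved for it. She also keeps increasing the sizes of her weights, so that dirty intervals are never used again. Put $\lambda_J=\frac14-\frac182^{-J}$.

\begin{lemma}\label{lem:dirty}
Given $J\ge0$ and powers of two $\sigma\le2$ and $\alpha\le1$, one can compute a power of two $\eps\le\alpha$ and a procedure for Alice. It can be started at any time at a vertex $v$ with no weights below it, and it puts weights only on proper descendants of~$v$. It has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It spends weight at most $\min(1,2^{J+1}\sigma)$.
\item If it runs forever, then $J$ of its weighted vertices lie on one branch and are never beaten.
\item If it ends, it returns disjoint intervals with sizes between $\eps$ and $\alpha$, whose total size $\mu$ lies between $\sigma$ and $2^{J+1}\sigma$. Each of them is touched by $v$ at the end, and none was touched at the start by a vertex incomparable with~$v$. The weight spent is at most $\lambda_J\mu$.
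\end{enumerate}
\end{lemma}

For $\sigma=2$ the procedure cannot end, so Alice wins by running it at the root.

\begin{proof}
For $J=0$, take $\eps=\alpha$ and wait forever. For $J\ge1$, put
\[
\rho=\min(\alpha,\sigma),\qquad w=\rho/32,\qquad\sigma'=w/2^J,\qquad R=\sigma/\rho+2^J\sigma/\sigma'.
\]
The procedure has at most $R$ \emph{rounds}. Round $r$ is a call of the procedure for $J-1$ with parameters $\sigma'$ and $\alpha_r$; let $\eps_r$ be the corresponding lower bound on the sizes. We choose the parameters backwards, with $\alpha_R=w$ and $\alpha_{r-1}=\eps_r$, and we take $\eps=\eps_1$. Every round spends at most~$w$. A completed round returns intervals of total size between $\sigma'$ and~$w$.

\medskip
\noindent
\emph{The procedure.} Alice keeps a list of children of $v$, each of weight $w$, which is empty at the start. A listed child is \emph{blocked} if an interval of size $\rho$ is currently reserved for it. Let $T$ be the total size returned by the rounds completed so far. She repeats the following steps.
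\begin{enumerate}
\item If $T\ge2^J\sigma$, she ends the procedure.
\item If some listed child is not blocked, she picks it. If all are blocked and there are $\sigma/\rho$ of them, she ends the procedure. Otherwise she adds a new child to the list and picks it.
\item She runs the next round at an unused child of the picked vertex. She interrupts the round if the picked vertex is beaten.
\end{enumerate}
A beaten child is blocked forever. So each listed child has at most one round that is not completed. At most $2^J\sigma/\sigma'$ rounds are completed, and therefore $R$ rounds suffice. If the procedure runs forever, then so does some round, below a child that is never beaten. This gives~(b).

\medskip
\noindent
\emph{Different rounds return disjoint intervals.} An interval returned by a later round is at least as large as one returned by an earlier round. If they met, the later one would contain the earlier one. At the start of the later round it would then be touched by the starting vertex of the earlier round. The two starting vertices are incomparable, so this contradicts~(c).

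In particular $T\le1$, and also $T\le2^J\sigma+w$. Each listed child costs $w$ for its own weight and at most $w$ for a round that is not completed. So the weight spent is always at most
\begin{equation}\label{eq:cost}
\lambda_{J-1}T+2w\cdot\sigma/\rho=\lambda_{J-1}T+\sigma/16.
\end{equation}
This gives~(a).

\medskip
\noindent
\emph{Ending in step 1.} Alice returns the intervals of all completed rounds, so $\mu=T\ge2^J\sigma$. By~\eqref{eq:cost} she has spent at most $(\lambda_{J-1}+2^{-J}/16)\mu\le\lambda_J\mu$.

\medskip
\noindent
\emph{Ending in step 2.} She chooses a reserved interval of size $\rho$ for each listed child. These intervals are disjoint and have total size~$\sigma$. She returns them, together with the intervals of completed rounds that lie outside them.

We claim that the chosen interval $I$ of a child $u$ contains intervals from at most one round. Any such round was played below $u$, since no other child touches~$I$. After the first such round, $u$ touches~$I$. No incomparable vertex touches $I$ even at the end, so $I$ was reserved for $u$ from that moment on, and $u$ was never picked again. This proves the claim.

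Hence $\mu\ge T+(\sigma/\rho)(\rho-w)\ge T+\sigma/2$. Since $\lambda_{J-1}\ge1/8$, the bound~\eqref{eq:cost} is at most $\lambda_{J-1}\mu$.

\medskip
In both cases $\sigma\le\mu\le2^{J+1}\sigma$, and the sizes lie between $\eps$ and~$\alpha$. A vertex incomparable with $v$ is incomparable with all descendants of~$v$. So the conditions on touching follow from the induction hypothesis and the definition of a reserved interval. This gives~(c).
\end{proof}

\end{document}
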